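\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\G}{\mathbf G}
\newcommand{\Si}{\mathbf\Sigma}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tp}{top}

\title{\bf\Large On the absence of localization in the mass-deformed SYK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Majorana fermions with arbitrary bounded single-particle energies and a Sachdev--Ye--Kitaev interaction of even order $q\geq4$. We prove that there is no localized phase and no many-body mobility edge at any fixed interaction strength, in the sense that the covariance matrix of every eigenvector is asymptotically a function of the single-particle energy. The remaining extensive one-body observables relax from every initial state within the golden rule time.
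\end{abstract}

\section{Introduction}

Fix an even integer $q\geq4$ and a number $\lambda>0$, and let $N=2n$ tend to infinity. We write $L=2^n$, $p=q-1$ and $\sigma=N^{-p/2}$. Let $\psi_1,\dots,\psi_N\in\mathbb C^{L\times L}$ be Hermitian with $\{\psi_j,\psi_k\}=2\delta_{jk}$. Put $\psi_A=\psi_{a_1}\cdots\psi_{a_d}$ for $A=\{a_1<\dots<a_d\}$, and $Z_l=\ii\psi_{2l-1}\psi_{2l}$ for each mode $l\leq n$. Our Hamiltonian is
\begin{equation}\label{H}
H=\frac12\sum_{l=1}^n\omega_lZ_l+\lambda\sigma\sum_{|A|=q}J_A\,\ii^{q/2}\psi_A\,,
\end{equation}
where the $J_A$ are i.i.d.\ standard Gaussians and the energies $\omega_l\in[0,1]$ are deterministic but otherwise arbitrary. This is the mass-deformed version of the Sachdev--Ye--Kitaev (SYK) model \cite{SY,Ki}. The law of the interaction is rotation invariant. Hence, after a rescaling, \eqref{H} covers every quadratic term with bounded single-particle spectrum that is independent of $J$, for instance an Anderson Hamiltonian.

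At $\lambda=0$ each $Z_l$ is conserved and the Fock states are eigenvectors. The question of whether such localization survives a weak random interaction goes back to Altshuler, Gefen, Kamenev and Levitov \cite{AGKL}. For \eqref{H}, a chaotic--integrable transition at finite coupling was reported in \cite{GLRT}, see also \cite{NRY}, while \cite{MMTA} predicts a localization threshold that vanishes as $N\to\infty$. Further discussion and references can be found in \cite{Kh,Na}.

The rigorous results on eigenvectors that we know of concern the undeformed model. They give delocalization in deterministic directions \cite{BC,He2} and a volume law for entanglement \cite{NW}. The bound of \cite{He2} also holds for free fermions, so delocalization in this sense does not exclude frozen occupation numbers. In this paper we exclude them, at all energies and for every fixed $\lambda>0$. As in \cite{BSHB}, we measure localization by the one-particle density matrix.

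For $\delta>0$, the sets $I_r=\{l:r\delta\leq\omega_l<(r+1)\delta\}$ are called \emph{shells}. Let $\mathcal K_\delta$ be the set of real antisymmetric $N\times N$ matrices $K$ with $\|K\|\leq1$ and $\sum_{l\in I_r}K_{2l-1,2l}=0$ for every $r$. Set
\[
Q_K=\frac{\ii}{N}\sum_{j,k}K_{jk}\psi_j\psi_k\,,\qquad Q_K(t)=\e^{\ii tH}Q_K\e^{-\ii tH}\,.
\]
A basic example is the imbalance $n^{-1}\sum_la_lZ_l$, where $a_l\in[-1,1]$ sums to zero on each shell.

\begin{theorem}\label{main}
There is a constant $C$ depending only on $q$ with the following property. For all $\lambda,T>0$ there is $\delta_0>0$ such that, for each fixed $\delta\in(0,\delta_0]$, with probability $1-o(1)$,
\begin{equation}\label{bound}
\sup_{K\in\mathcal K_\delta}\Big\|\frac1T\int_0^TQ_K(t)^2\,dt\Big\|\leq C\Big(\frac{1+\lambda}{\lambda^2T}\Big)^{\frac{2}{2q+1}}\,.
\end{equation}
\end{theorem}

This is a bound in operator norm, so both the observable and the initial state may depend on the disorder. For small $\lambda$ it takes effect at $T\asymp\lambda^{-2}$, the time given by Fermi's golden rule.

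The covariance matrix of a unit vector $u$ is $(\Gamma_u)_{jk}=\frac{\ii}{2}\langle u,[\psi_j,\psi_k]u\rangle$. Let $\Gamma_u^\delta$ be the antisymmetric matrix whose $(2l-1,2l)$ entry is the average of $\langle u,Z_{l'}u\rangle$ over the shell of $l$, and which vanishes outside these $2\times2$ blocks.

\begin{corollary}\label{cor}
For all $\lambda,\eta>0$ there is $\delta_0>0$ such that, for each fixed $\delta\in(0,\delta_0]$, with probability $1-o(1)$ every unit eigenvector $u$ of $H$ satisfies
\[
N^{-1}\|\Gamma_u-\Gamma_u^\delta\|_{\HS}^2\leq\eta\,.
\]
\end{corollary}

For $\lambda=0$, the left-hand side is $1-o(1)$ for almost all Fock states. For $\lambda>0$, no eigenvector carries an extensive amount of one-body information beyond a profile in the single-particle energy, even in a basis of orbitals adapted to that eigenvector. We do not identify the profile with the thermal one, and we do not address level statistics or couplings that decay with $N$.

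The proof combines two estimates on two-time correlation functions. Rotating the modes inside a shell almost preserves the law of $H$. Since the Hilbert space has dimension $\e^{O(N)}$, the part of the correlation function that breaks this symmetry is carried by essentially boundedly many functions of time, however large $T$ is (Section \ref{sec4}). A cavity argument shows that each such function has bounded overlap with the self-energy (Section \ref{sec3}). On the other hand, the self-energy dominates the $p$-th power of the symmetry-breaking part itself. The total overlap is therefore at least of order $\lambda^2(1+\lambda)^{-1}\int|Q_K|^{2q+1}$, which gives \eqref{bound}.

Below, constants may depend on $q,\lambda,T,\delta$ and on test functions, unless stated otherwise. For a matrix $X$ we write $\re X=(X+X^*)/2$, and $\tp(X)$ is the largest eigenvalue when $X$ is Hermitian.

\section{Locality of the dynamics}\label{sec2}

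Let $\mathcal D=\ii[H,\cdot\,]$, $\tau_z=\e^{z\mathcal D}$ and $\psi_j(z)=\tau_z(\psi_j)$. Arrays of $L\times L$ matrices are regarded as block matrices. Thus the column $\psi(t)=(\psi_j(t))_j$ has norm $\sqrt N$ for real $t$. For a real $N\times N$ matrix $M$ with $\|M\|\leq1$, define
\[
\G_M(t,s)=\frac1N\sum_{j,k}M_{jk}\psi_j(t)\psi_k(s)\,,\qquad \G=\G_I\,.
\]
We often use the inequality $\|\sum M_{jk}X_j^*Y_k\|\leq\|M\|\|X\|\|Y\|$ for columns $X,Y$. In particular $\|\G_M(t,s)\|\leq1$.

For $Y$ even or odd, let $\partial_aY=\frac12(\psi_aY\mp Y\psi_a)$, with the upper sign in the even case. On a product of Majoranas, $\partial_a$ gives the signed sum over all ways of deleting one factor $\psi_a$. We denote by $\partial^k\psi(z)$ the $N\times N^k$ array with entries $\partial_{a_1}\cdots\partial_{a_k}\psi_j(z)$.

\subsection{Short times}
We compare the dynamics with that of commuting variables, a method used by Cai, Zhan and Zlokapa \cite{CZZ} to bound $\partial^1\psi$. A second Hamiltonian $H'$ of the form \eqref{H} is called \emph{$\theta$-close} to $H$ if $|\omega_l-\omega_l'|\leq\theta$, the pairs $(J_A,J_A')$ are i.i.d.\ and jointly Gaussian, and $\E(J_A-J_A')^2\leq\theta^2$.

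\begin{lemma}\label{short}
There are $\Lambda=C_q(1+\lambda)$, with $C_q\geq1$, and an event $\Omega$ of probability at least $1-\e^{-N}$ on which, for complex $|z|\leq s_0:=1/(2\Lambda)$ and $1\leq k\leq q$,
\[
\|\mathcal D\psi\|\leq\Lambda\sqrt N\,,\qquad\|\psi(z)\|\leq3\sqrt N\,,\qquad\|\partial^k\psi(z)\|\leq3\,.
\]
The same is true if some of the $J_A$ are set to zero. If $H'$ is $\theta$-close to $H$, then with probability $1-o(1)$ we have $\|\psi(z)-\psi'(z)\|\leq(\theta+o(1))\sqrt N$ for all $|z|\leq s_0$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $q$. If $j$ and $j'$ form the mode $l$, then
\[
\mathcal D\psi_j=\pm\omega_l\psi_{j'}+2\lambda\sigma\sum_{|B|=p,\ j\notin B}\zeta_{j,B}J_{B\cup\{j\}}\psi_B\,,\qquad|\zeta_{j,B}|=1\,.
\]
By the Leibniz rule, $\mathcal D^m\psi_j$ is a sum of at most $(2q)^mm!$ terms, indexed by rooted trees with $m$ inner vertices of one or $p$ children each. The inner vertices carry the above coefficients and the leaves carry Majoranas. Applying $\partial^k$, with $0\leq k\leq q$, selects $k$ leaves in at most $C^m$ ways and fixes their labels.

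Let $R$ be the $N\times N^k$ array given by one tree and one selection. Define a scalar matrix $\widehat R$ by the same sum, with all Majoranas, phases and $\omega_l$ replaced by $1$, and with the children of each vertex summed over all orders. An interaction vertex of $\widehat R$ thus carries the symmetric tensor $W$ with entries $2\lambda\sigma J_A$. Monomials in $J$ have nonnegative mean, and a product of Majoranas has trace of modulus at most $L$. Hence
\begin{equation}\label{dom}
\E\tr(R^*R)^\ell\leq L\,\E\tr(\widehat R^{\mathsf T}\widehat R)^\ell\leq LN\,\E\|\widehat R\|^{2\ell}\,.
\end{equation}

Let $w$ be $N^{(q-2)/2}$ times the norm of $W$ as a multilinear form. A net argument gives $\|w\|_{L^{4N}}\leq C\lambda$. A tree with $v$ interaction vertices has $1+v(q-2)$ leaves, and each unselected leaf is contracted with $(1,\dots,1)$, which has length $\sqrt N$. So $\widehat R$ has norm at most $w^vN^{(1-k)/2}$ as a $(k+1)$-linear form. Slicing along $k-1$ indices gives $\|\widehat R\|\leq w^v$ for $k\geq1$, while $\|\widehat R\|\leq\sqrt Nw^v$ for $k=0$.

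For $1\leq m\leq N$, take $\ell=\lceil N/m\rceil$, so that $2N\leq2\ell m\leq4N$. Minkowski's and Markov's inequalities show that, for a suitable $\Lambda$, each of the bounds
\[
\|\mathcal D^m\psi\|\leq\Lambda^mm!\sqrt N\,,\qquad\|\partial^k\mathcal D^m\psi\|\leq\Lambda^mm!\quad(1\leq k\leq q)
\]
fails with probability at most $\e^{-3N}$. The comparison \eqref{dom}, applied to the interaction itself, also gives $\|H\|\leq\Lambda N/(2\e)$ outside an event of probability $\e^{-3N}$. Then $\|\mathcal D^m\psi_j\|\leq\Lambda^mm!$ for $m>N$, so these orders contribute $O(N^C2^{-N})$ to the Taylor series. Summing the series proves the first claim. Setting couplings to zero does not affect \eqref{dom}.

For the last claim, telescope the difference of two corresponding trees into $m$ trees, in each of which one vertex carries $\omega-\omega'$ or $J-J'$. In Wick's formula, bound each covariance by the product of the standard deviations. This gives \eqref{dom} with an extra factor $\theta^{2\ell}$, and the rest is unchanged.
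\end{proof}

\subsection{Long times}
Analyticity extends these estimates, in a weaker form, to any fixed time.

\begin{lemma}\label{long}
Fix $T,\epsilon>0$. The following hold uniformly for times in $[-T,T]$.

\noindent(i) There are finitely many $s_i\in[0,s_0]$ and continuous real functions $c_i$, independent of $N$, such that $\widetilde\psi(t)=\sum_ic_i(t)\psi(s_i)$ satisfies $\|\psi(t)-\widetilde\psi(t)\|\leq\epsilon\sqrt N$ on $\Omega$.

\noindent(ii) On $\Omega$, uniformly in $a$, $M$ and $M'$,
\[
\Big\|\sum_j\{\psi_a(s),\psi_j(t)\}^2\Big\|=o(N)\,,\qquad
\|[\psi_a(t'),\G_M(t,s)]\|+\|[\G_{M'}(t',s'),\G_M(t,s)]\|=o(1)\,.
\]
(iii) There is $\theta>0$ such that, if $H'$ is $\theta$-close to $H$, then $\sup_t\|\psi(t)-\psi'(t)\|\leq\epsilon\sqrt N$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Real time evolution is isometric, so on $\Omega$ we have $\|\psi(z)\|\leq3\sqrt N$ in the strip $|\operatorname{Im}z|<s_0$. Map the strip onto the unit disc by $w=\tanh(\pi z/4s_0)$. Let $B$ be the Blaschke product whose zeros $w_i$ are the images of $m$ distinct points $s_i\in[0,s_0]$. For $F$ bounded and analytic in the disc, the residue theorem gives
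\[
\Big\|F(w)-\sum_i\frac{B(w)F(w_i)}{B'(w_i)(w-w_i)}\Big\|\leq\frac{|B(w)|}{1-|w|}\sup\|F\|\,.
\]
On the image of $[-T,T]$, the right-hand side tends to zero exponentially in $m$. This proves (i).

By (i) and Lemma \ref{short}, $\|\partial_a\psi(t)\|\leq\epsilon\sqrt N+C_\epsilon$ for every $\epsilon$. After a time translation, this is the first bound in (ii). The other two follow from the Leibniz rule and Cauchy--Schwarz. Part (iii) follows from (i) for $H$ and $H'$, and the last claim of Lemma \ref{short}.
\end{proof}

\subsection{Dependence on the couplings}
Let $\nabla_c$ be the derivative with respect to $J$ in the direction of a unit vector $c$. The next lemma rests on the norm bound \eqref{form}. Bounds of this type are known, and were used for concentration estimates in \cite{ACKK,BC}.

\begin{lemma}\label{grad}
For real $|s|\leq s_0$, we have $\|\nabla_c\psi(s)\|\leq C\sqrt N$ always, and $\|\nabla_c\psi(s)\|\leq CN^{-q/4}$ on $\Omega$.
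\end{lemma}

\begin{proof}
Let $X=\sum_{|A|=d}c_A\psi_A$, with $c$ now an arbitrary complex vector, and let $Y$ be odd. Moving the factors of $\psi_A$ through $Y$ gives
\begin{equation}\label{leib}
XY-(-1)^dYX=\sum_{1\leq|S|\leq d}2^{|S|}(\partial_SY)X_S\,,\qquad X_S=\sum_{A\supset S}\pm c_A\psi_{A\setminus S}\,.
\end{equation}
We claim that
\begin{equation}\label{form}
\|X\|^2\leq C_dN^{\lfloor d/2\rfloor}|c|^2\,.
\end{equation}
This follows by induction on $d$. For odd $d$, use $\|X\|^2\leq\|XX^*+X^*X\|$ and \eqref{leib} with $Y=X^*$. For even $d$, group the terms of $X$ by their first factor and use the triangle and Cauchy--Schwarz inequalities.

Now take $d=q$ and $|c|=1$. By \eqref{leib}, \eqref{form} and Lemma \ref{short}, on $\Omega$ we have
\[
\|[X,\psi(s)]\|\leq C\sum_{k=1}^q\|\partial^k\psi(s)\|\Big(\sum_{|S|=k}\|X_S\|^2\Big)^{1/2}\leq CN^{(q-2)/4}\,.
\]
In general $\|[X,\psi(s)]\|\leq CN^{q/4}\sqrt N$. Both claims follow from Duhamel's formula, by which $\|\nabla_c\psi(s)\|\leq\lambda\sigma s_0\sup_{|r|\leq s_0}\|[X,\psi(r)]\|$.
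\end{proof}

\section{A cavity inequality}\label{sec3}

Fix $T$ and a real continuous function $f$ on $[0,T]$. From now on, time integrals run over $[0,T]$ unless limits are shown. Define the Hermitian operators
\[
\Si(t,s)=\frac{\lambda^2}{p!}\big(\G(t,s)^p+\G(s,t)^p\big)\,,\qquad
\mathbf z(t)=\int\Si(t,s)f(s)\,ds\,,\qquad\mathbf S=\int f(t)\mathbf z(t)\,dt\,.
\]
Here $\Si$ is the self-energy. Cavity methods were developed for the Gibbs state of the SYK model in \cite{GPSZ,He1,SZ}. We need a version in real time, for states that depend on the disorder in an arbitrary way.

\subsection{One site}
Let $\Phi$ be a smooth function of $J$ with values in the $L\times L$ matrices, equipped with the Hilbert--Schmidt norm $|\cdot|$. Operators act on $\Phi$ by left multiplication. Set
\[
\|\Phi\|_2^2=\E|\Phi|^2\,,\qquad\|\Phi\|_{(j)}^2=\sup_J|\Phi|^2+\sum_{A\ni j}\E\Big|\frac{\partial\Phi}{\partial J_A}\Big|^2\,.
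\]

\begin{lemma}\label{site}
Let $w_j=\int\psi_j(t)\mathbf z(t)\,dt$. Uniformly in $j$ and $\Phi$,
\[
\|w_j\Phi\|_2^2\leq2\,\E\langle\Phi,\mathbf S\Phi\rangle+o(1)\|\Phi\|_{(j)}^2\,.
\]
\end{lemma}

\begin{proof}
Let $\widehat H$ consist of the terms of $H$ that do not contain $\psi_j$. Objects built from $\widehat H$ carry a hat. With $j,j'$ forming the mode $l$, we have
\[
H-\widehat H=\ii\psi_jF\,,\qquad F=\pm\tfrac12\omega_l\psi_{j'}+\chi\,,\qquad\chi=\lambda\sigma\sum_Bg_B\Theta_B\,.
\]
Here $B$ runs over the $p$-sets avoiding $j$, $g_B=J_{B\cup\{j\}}$, and $\Theta_B$ is a Hermitian multiple of $\psi_B$ by a phase. For an odd polynomial $Y$ in $(\psi_k)_{k\neq j}$, Duhamel's formula gives
\begin{equation}\label{duh}
\widehat\tau_s(Y)-\tau_s(Y)=\int_0^s\psi_j(t)\,\tau_t\big(\{F,\widehat\tau_{s-t}Y\}\big)\,dt\,.
\end{equation}

Write $X\approx X'$ if $|\E\langle\Phi',(X-X')\Phi\rangle|\leq o(1)\|\Phi'\|_{(j)}\|\Phi\|_{(j)}$ for all $\Phi,\Phi'$, uniformly in $j$ and in bounded times. The operators $\psi_k$, $\e^{\ii t\widehat H}$ and $\e^{\ii tH}$ are uniformly bounded for $\|\cdot\|_{(j)}$, because $\|\partial\e^{\ii tH}/\partial J_A\|\leq\lambda\sigma|t|$. So $\approx$ is preserved under multiplication on either side by bounded products of them, and by averages of such products. The event $\widehat\Omega$ is independent of $g$. Its complement contributes only $O(N^C\e^{-N/2})\|\Phi'\|_{(j)}\|\Phi\|_{(j)}$ below, so we work on $\widehat\Omega$.

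We need two preliminary bounds. First, if $Y$ is $\widehat\tau_{t}\psi_a$ or $\widehat\tau_{t}\Theta_{B'}$, then
\begin{equation}\label{anti}
\Big\|\sum_B\{Y,\widehat\tau_s\Theta_B\}^2\Big\|=o(N^p)\,.
\end{equation}
Indeed, each anticommutator is a sum of at most $p^2$ terms $v\{\widehat\tau_t\psi_a,\widehat\tau_s\psi_b\}v'$, where $b\in B$ and the unitaries $v,v'$ do not involve $b$. Sum over $b$ first and use Lemma \ref{long}(ii).

Second, if the $M_B$ are Hermitian and independent of $g$, with $\|\sum M_B^2\|\leq\mu^2$, then
\begin{equation}\label{lin}
\Big\|\sum_Bg_BM_B\Phi\Big\|_2\leq2\mu\|\Phi\|_{(j)}\,.
\end{equation}
To see this, write $g_B=d_B+d_B^*$, where $d_B=\partial/\partial g_B$ and the adjoint is taken in Gaussian $L^2$. The part with $d_B$ is bounded by Cauchy--Schwarz. The part with $d_B^*$ has squared norm
\[
\sum_B\|M_B\Phi\|_2^2+\sum_{B,B'}\E\langle M_Bd_{B'}\Phi,M_{B'}d_B\Phi\rangle\leq\mu^2\|\Phi\|_{(j)}^2\,.
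\]

We now claim that
\begin{equation}\label{car}
\{\psi_{j'},\widehat\tau_s\chi\}\approx0\,,\qquad\{\widehat\tau_t\chi,\widehat\tau_s\chi\}\approx\Si(t,s)\,.
\end{equation}
The first relation follows from \eqref{anti} and \eqref{lin}. For the second, let $M_{BB'}=\lambda^2\sigma^2\{\widehat\tau_t\Theta_B,\widehat\tau_s\Theta_{B'}\}$ and $P_B=\sum_{B'}M_{BB'}g_{B'}$. Gaussian integration by parts gives
\[
\E\Big\langle\Phi',\Big(\{\widehat\tau_t\chi,\widehat\tau_s\chi\}-\sum_BM_{BB}\Big)\Phi\Big\rangle
=\sum_B\E\big[\langle d_B\Phi',P_B\Phi\rangle+\langle P_B\Phi',d_B\Phi\rangle\big]\,.
\]
By \eqref{anti} and \eqref{lin}, $\sum_B\|P_B\Phi\|_2^2\leq o(1)\|\Phi\|_{(j)}^2$. Hence the anticommutator is $\approx\sum_BM_{BB}$. Next, up to $o(1)$ in norm,
\[
\sigma^2\sum_B\widehat\tau_t(\Theta_B)\widehat\tau_s(\Theta_B)
=\frac{1}{p!N^p}\sum_{b_1,\dots,b_p}\widehat\tau_t(\psi_{b_p}\cdots\psi_{b_1})\widehat\tau_s(\psi_{b_1}\cdots\psi_{b_p})
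=\frac{\widehat\G(t,s)^p}{p!}\,.
\]
Here we summed over $b_1,b_2,\dots$ in turn, and moved each $\widehat\G$ outside by Lemma \ref{long}(ii). So $\sum_BM_{BB}\approx\widehat\Si(t,s)$.

It remains to remove the hat. By \eqref{duh}, \eqref{anti}, \eqref{lin} and Lemma \ref{long}(ii),
\[
\frac1N\sum_k\|(\tau_s\psi_k-\widehat\tau_s\psi_k)\Phi\|_2^2\leq o(1)\|\Phi\|_{(j)}^2\,.
\]
Cauchy--Schwarz gives $\widehat\G\approx\G$, and telescoping gives $\widehat\Si\approx\Si$. This proves \eqref{car}.

Finally, set $b=\int f(s)\widehat\tau_s(\chi)\,ds$ and $b'=\tau_T\widehat\tau_{-T}(b)$. Apply \eqref{duh} to $Y=\widehat\tau_{-T}(b)$ at time $T$. Together with \eqref{car} and $\tau_t\Si(s,s')=\Si(s+t,s'+t)$, it gives
\[
b-b'\approx w_j\,,\qquad b^2\approx\mathbf S/2\,,\qquad b'^2\approx\mathbf S/2\,.
\]
Testing the first relation with $\Phi'=w_j\Phi$ yields
\[
\|w_j\Phi\|_2^2\leq\|w_j\Phi\|_2\big(\|b\Phi\|_2+\|b'\Phi\|_2\big)+o(1)\|\Phi\|_{(j)}^2\,.
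\]
Since $b$ and $b'$ are Hermitian, the other two relations finish the proof.
\end{proof}

\subsection{Arbitrary states}
A disorder-dependent state need not have bounded derivatives. However, it can carry only $\log L$ units of information about $J$, and this is enough after a slight smoothing.

\begin{lemma}\label{cavity}
Let $P$ be a deterministic coordinate projection on $\mathbb R^N$, and
\[
\mathbf X=\iint\mathbf z(t)\G_P(t,s)\mathbf z(s)\,dt\,ds-\frac{2\tr P}{N}\,\mathbf S\,.
\]
Then $\E\tp(\mathbf X)_+\to0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Let $\rho(J)$ be $\eta I/L$ plus, when $\tp(\mathbf X)>0$, the normalized projection onto the top eigenspace of $\mathbf X$. Let $\rho_t$ be its image under the Ornstein--Uhlenbeck semigroup in $J$. Since $\tr\rho_t\leq2$, the entropy $\E\tr\rho_t\log\rho_t$ stays in $[-2\log L-1,2]$. Integration by parts gives the de Bruijn identity
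\[
-\frac{d}{dt}\E\tr\rho_t\log\rho_t=\sum_A\E\tr\frac{\partial\rho_t}{\partial J_A}\frac{\partial\log\rho_t}{\partial J_A}\geq4\sum_A\E\Big|\frac{\partial\rho_t^{1/2}}{\partial J_A}\Big|^2\,.
\]
The last step is $(x-y)(\log x-\log y)\geq4(\sqrt x-\sqrt y)^2$, applied in an eigenbasis of $\rho_t$. Hence there is $t\in(0,\eta)$ such that $\Phi=\rho_t^{1/2}$ satisfies $\sum_j\|\Phi\|_{(j)}^2\leq CN/\eta$.

The first term of $\mathbf X$ equals $N^{-1}\sum_jP_{jj}w_j^*w_j$. Summing Lemma \ref{site} over $j$ therefore gives $\E\tr(\rho_t\mathbf X)\leq o(1)$. On the other hand, $\E\tr(\rho_t\mathbf X)=\E\tr(\rho(J')\mathbf X(J))$, where $J'$ has correlation $\e^{-t}$ with $J$. As $\|\mathbf X\|\leq C$, we obtain
\[
\E\tp(\mathbf X)_+\leq o(1)+C\eta+2\,\E\|\mathbf X(J)-\mathbf X(J')\|\,.
\]
The two Hamiltonians are $\sqrt{2\eta}$-close. Let $N\to\infty$ and then $\eta\to0$, using Lemma \ref{long}(iii).
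\end{proof}

\section{Rotations within a shell}\label{sec4}

For $O\in\mathrm{O}(N)$ there is a unitary $\mathcal U$ with $\mathcal U^*\psi\,\mathcal U=O\psi$, and conjugation by $\mathcal U$ preserves the law of the interaction in \eqref{H}; see \cite[Section 2.1]{He2} and \cite[Remark 1.12]{BC}. In this section we fix $\delta$ and assume that $\omega_l$ is constant on each shell. Then the law of $H$ is also preserved if $O=o\otimes I_2$, where $o\in\mathrm O(n)$ maps each shell to itself. We further assume that $|I_r|/n\to\nu_r$.

Let $d_r=\lfloor|I_r|/2\rfloor$. A pair of real matrices $(U,V)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item $U$ consists of the blocks of rows $U_r=u_r\otimes I_2$, where $u_r\in\mathbb R^{d_r\times n}$ has orthonormal rows supported on $I_r$.
\item $V$ has the same size as $U$, with corresponding blocks $V_r$, and $\|V\|\leq1$, $VU^{\mathsf T}=0$.
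\end{itemize}
For such a pair, put
\[
\G_r^x=\G_{U_r^{\mathsf T}U_r}\,,\qquad\G_r^y=\G_{V_r^{\mathsf T}V_r}\,,\qquad\mathbf D_r=\G_{U_r^{\mathsf T}V_r}\,.
\]

\begin{lemma}\label{rot}
Fix real continuous functions $\phi_r,\widetilde\phi_r$ on $[0,T]^2$. Let
\begin{align*}
\mathbf X&=\sum_r\iint\big(\phi_r\re(\ii\mathbf D_r)+\widetilde\phi_r\re\mathbf D_r\big)\,dt\,ds\,,\\
\mathbf W&=\sum_r\frac{24}{\nu_r}\re\int_{[0,T]^4}\phi_r(t,s)\phi_r(t',s')\,\G_r^x(t,t')\G_r^y(s,s')\,,
\end{align*}
where the sums are over $r$ with $\nu_r>0$. With probability $1-o(1)$, we have $\mathbf X\leq\mathbf W+1$ simultaneously for all admissible pairs.
\end{lemma}

\begin{proof}
We first fix $(U,V)$. Denote the entries of $U_r\psi(t)$ and $V_r\psi(t)$ by $x^r_{\alpha i}(t)$ and $y^r_{\alpha i}(t)$, where $\alpha\leq d_r$ and $i\in\{1,2\}$. Define
\[
Y^r_{\alpha\beta}=\sum_i\re\iint(\widetilde\phi_r+\ii\phi_r)(t,s)\,x^r_{\alpha i}(t)y^r_{\beta i}(s)\,dt\,ds\,,\qquad
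\mathbf V=\frac{3}{2N}\sum_r\frac1{d_r}\sum_{\alpha,\beta}(Y^r_{\alpha\beta})^2\,.
\]
Then $N\mathbf X=\sum_{r,\alpha}Y^r_{\alpha\alpha}$. For $g_r\in\mathrm O(d_r)$, the rotation $O=I+\sum_rU_r^{\mathsf T}((g_r-I)\otimes I_2)U_r$ preserves the law of $H$. Up to a common unitary conjugation, it replaces $x^r$ by $(g_r\otimes I_2)x^r$ and leaves $y^r$ and $\mathbf V$ unchanged. Hence, with independent Haar distributed $g_r$,
\begin{equation}\label{haar}
\E\tr\e^{N(\mathbf X-\mathbf V)}=\E\tr\exp\Big(\sum_{r,\alpha,\beta}(g_r)_{\alpha\beta}Y^r_{\beta\alpha}-N\mathbf V\Big)\,.
\end{equation}

We replace $g_r$ by a Gaussian matrix, as in \cite{MP}. Let $\gamma$ be a $d\times d$ matrix with i.i.d.\ $\mathcal N(0,1/d)$ entries. In the polar decomposition $\gamma=g|\gamma|$, the factor $g$ is Haar distributed and independent of $|\gamma|$, and $\E|\gamma|=cI$. Since $\E\tr|\gamma|^2=d$ and $\E\tr|\gamma|^4\leq3d$, H\"older's inequality gives $c^2\geq1/3$. As $g=\E(\gamma/c\mid g)$, Jensen's inequality allows us to substitute $\gamma/c$ for $g$ in \eqref{haar}. We then use the following consequence of Lieb's concavity theorem \cite{Tr}: for Hermitian $Y_i$ and independent standard Gaussians $\xi_i$,
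\[
\E\tr\exp\Big(Y_0+\sum_{i\geq1}\xi_iY_i\Big)\leq\tr\exp\Big(Y_0+\frac12\sum_{i\geq1}Y_i^2\Big)\,.
\]
By the choice of $\mathbf V$, \eqref{haar} is at most $L$. Thus $\E\tp(\mathbf X-\mathbf V)\leq(\log2)/2$.

Next we compare $\mathbf V$ and $\mathbf W$ on $\Omega$. Split $Y=Y'+Y''$ according to $\phi$ and $\widetilde\phi$, so that $Y^2\leq2Y'^2+2Y''^2$. The term $Y''$ consists of anticommutators, and $\|\sum(Y''_{\alpha\beta})^2\|=o(N^2)$ by Lemma \ref{long}(ii). With $b_{\alpha i,\beta i'}=\iint\phi_rx^r_{\alpha i}y^r_{\beta i'}$, the same lemma gives
\[
\sum_{\alpha,\beta}(Y'_{\alpha\beta})^2\leq\sum_{\alpha,i,\beta,i'}(b^*b+bb^*)_{\alpha i,\beta i'}
=2N^2\re\int\phi_r(t,s)\phi_r(t',s')\G_r^x(t,t')\G_r^y(s,s')+o(N^2)\,.
\]
Since $N/d_r\to4/\nu_r$, we get $\mathbf V\leq\mathbf W+o(1)$ on $\Omega$. All these operators are bounded. So $F_{U,V}=\tp(\mathbf X-\mathbf W)$ satisfies, uniformly in $(U,V)$,
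\begin{equation}\label{mean}
\E F_{U,V}\leq\tfrac12\log2+o(1)\,.
\end{equation}

It remains to make the bound simultaneous. Fix $\epsilon>0$. The function $F_{U,V}$ is $C$-Lipschitz in $(U,V)$ for the operator norm. It therefore suffices to consider an $\epsilon$-net $\mathcal N$ of admissible pairs, with $\log|\mathcal N|\leq C_\epsilon N^2$. Define $\widetilde F_{U,V}$ by substituting $\widetilde\psi$ from Lemma \ref{long}(i) for $\psi$. Then $|F-\widetilde F|\leq C\epsilon$ on $\Omega$, and $|\widetilde F|\leq C_\epsilon$ everywhere. By Lemma \ref{grad}, $|\nabla\widetilde F|\leq C_\epsilon$ everywhere and $|\nabla\widetilde F|\leq C_\epsilon N^{-1/2-q/4}$ on $\Omega$. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pi}, with $J'$ an independent copy of $J$, gives
\[
\E\max_{\mathcal N}|\widetilde F-\E\widetilde F|\leq\frac\pi2\,\E\max_{\mathcal N}|\nabla\widetilde F(J)\cdot J'|
\leq C\sqrt{\log|\mathcal N|}\;\E\max_{\mathcal N}|\nabla\widetilde F|\leq C_\epsilon N^{1/2-q/4}\,.
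\]
This tends to zero because $q\geq4$. Combining it with \eqref{mean} and taking $\epsilon$ small proves the lemma.
\end{proof}

\section{Proof of the main result}

Consider the seminorm $|\!|\!|K|\!|\!|=\|T^{-1}\int Q_K(t)^2dt\|^{1/2}$, and set
\[
\beta=8\Big(\frac{384\cdot2^qp!\,\Lambda}{\lambda^2T}\Big)^{\frac2{2q+1}}\,.
\]
We first treat flat shells and admissible pairs, and then reduce Theorem \ref{main} to this case.

\begin{lemma}\label{flat}
Fix $\delta$ and suppose that $\omega_l$ is constant on each shell. With probability $1-o(1)$, every admissible pair satisfies $|\!|\!|U^{\mathsf T}V-V^{\mathsf T}U|\!|\!|^2\leq2\beta$.
\end{lemma}

\begin{proof}
We may assume $\Lambda T\geq1$, as otherwise $\beta\geq1$. Suppose that the claim fails with probability bounded below along a subsequence. We may also assume that $|I_r|/n\to\nu_r$. Let $\G_r=\G_P$, with $P$ the projection onto the Majoranas of the shell $I_r$. Fix countable dense families of test functions. By a diagonal argument, we can choose for each $N$ a realization in $\Omega$ and an admissible pair violating the claim, such that the inequalities of Lemmas \ref{cavity} and \ref{rot} hold up to $o(1)$ for each of these test functions.

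Consider the $C^*$-algebra of bounded sequences of matrices, modulo sequences tending to zero in norm. By Lemma \ref{long}(ii), the classes of all the $\G_r,\G_r^x,\G_r^y,\mathbf D_r$ generate a commutative $C^*$-subalgebra. They are Lipschitz in the times, by Lemma \ref{short}. For $K=U^{\mathsf T}V-V^{\mathsf T}U$ we have $Q_K(t)=2\ii\sum_r\mathbf D_r(t,t)$. Choose a character at which $\int Q_K^2$ attains its norm. Its values are continuous scalar kernels $G,G_r,G_r^x,G_r^y,D_r,\Sigma$ and a real function $Q$ with $T^{-1}\int Q^2\geq2\beta$. We will show that $T^{-1}\int Q^2\leq\beta$.

We regard the kernels as operators on $L^2[0,T]$, and inequalities between them are meant in this sense. From the definitions,
\begin{equation}\label{pos}
0\leq G_r^x\leq G_r\,,\qquad\sum_rG_r=G\,,\qquad\sum_rG_r^y\leq G\,,\qquad
\begin{pmatrix}G_r^x&D_r\\D_r^*&G_r^y\end{pmatrix}\geq0\,.
\end{equation}
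Moreover $G(t,t)=1$ and $2-2\re G(t,s)\leq\Lambda^2|t-s|^2$. Shells with $\nu_r=0$ have $G_r=D_r=0$, and we discard them. The right-hand side in Lemma \ref{rot} does not involve $\widetilde\phi_r$. Hence $\re D_r(t,s)=0$, so that $\Delta_r=\ii D_r$ is a real kernel.

Let $\mathcal X_r$ and $\mathcal Y_r$ be the real Hilbert spaces spanned by curves $x^r_t$ and $y^r_t$ with Gram kernels $G_r^x+\overline{G_r^x}$ and $G_r^y+\overline{G_r^y}$. By \eqref{pos}, there is a contraction $R_r:\mathcal Y_r\to\mathcal X_r$ with $\Delta_r(t,s)=\langle x_t^r,R_ry_s^r\rangle$. Put
\[
k_t=\bigoplus_rR_r^*x_t^r\,,\qquad\kappa(t,s)=\langle k_t,k_s\rangle\,.
\]
For complex $f$, the last inequality in \eqref{pos} gives $|\int f(t)R_r^*x_t^r\,dt|^2\leq\langle f,G_r^xf\rangle$. Thus $\kappa\leq G$. Since $\kappa$ is real, also $\kappa\leq\overline G$. In particular $|k_t|\leq1$ and $|k_t-k_s|\leq\Lambda|t-s|$. By Cauchy--Schwarz,
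\begin{equation}\label{Qk}
Q(t)^2=4\Big(\sum_r\langle R_r^*x_t^r,y_t^r\rangle\Big)^2\leq8|k_t|^2\,.
\end{equation}

We now estimate $\iint\Sigma\kappa$ from above. With $\xi_r=\iint\phi_r(t,s)\,x_t^r\otimes y_s^r\,dt\,ds$, Lemma \ref{rot} implies
\[
\sum_r\langle R_r,\xi_r\rangle\leq1+24\sum_r\nu_r^{-1}|\xi_r|^2\,.
\]
Such $\xi_r$ are dense in $\mathcal X_r\otimes\mathcal Y_r$, and so
\begin{equation}\label{HS}
\sum_r\nu_r\|R_r\|_{\HS}^2\leq96\,.
\end{equation}
Let $v\in\mathcal X_r$ and $f(t)=\langle v,x_t^r\rangle$. The kernel $\Sigma$ is real, so by \eqref{pos} and Lemma \ref{cavity},
\[
\langle f,\Sigma f\rangle^2\leq|v|^2\Big|\int(\Sigma f)(t)\,x_t^r\,dt\Big|^2\leq2|v|^2\langle\Sigma f,G_r\Sigma f\rangle\leq4\nu_r|v|^2\langle f,\Sigma f\rangle\,.
\]
Hence $\langle f,\Sigma f\rangle\leq4\nu_r|v|^2$. Apply this to $v=R_re$, and sum over $e$ in an orthonormal basis of $\mathcal Y_r$ and over $r$. By \eqref{HS},
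\begin{equation}\label{upper}
\iint\Sigma(t,s)\kappa(t,s)\,dt\,ds\leq384\,.
\end{equation}

For the lower bound, the Schur product theorem and $0\leq\kappa\leq G,\overline G$ show that $\Sigma$ dominates the kernel $2\lambda^2\kappa(t,s)^p/p!$. Also, $\kappa(t,s)\geq|k_t|^2/2$ whenever $|t-s|\leq|k_t|/(2\Lambda)$. As $\Lambda T\geq1$, the set of such $s\in[0,T]$ has measure at least $|k_t|/(2\Lambda)$. Since $q$ is even,
\[
\iint\Sigma\kappa\geq\frac{2\lambda^2}{p!}\iint\kappa(t,s)^q\,dt\,ds\geq\frac{\lambda^2}{2^qp!\,\Lambda}\int|k_t|^{2q+1}\,dt\,.
\]
Together with \eqref{upper}, \eqref{Qk} and H\"older's inequality, this gives $T^{-1}\int Q^2\leq\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta_0$ be the number $\theta$ of Lemma \ref{long}(iii) for $\epsilon=\sqrt\beta$, and fix $\delta\leq\delta_0$. Replace $\omega_l$ by $r\delta$ for $l\in I_r$. With probability $1-o(1)$, this changes $|\!|\!|K|\!|\!|$ by at most $2\sqrt\beta$, for all $K\in\mathcal K_\delta$. We may thus work with flat shells, on the event of Lemma \ref{flat}.

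Let $U$ be as in the definition of an admissible pair, and $P=U^{\mathsf T}U$. For antisymmetric $K$ with $\|K\|\leq1$, put $K_P=PK(I-P)+(I-P)KP$. Then $K_P=U^{\mathsf T}V-V^{\mathsf T}U$ with $V=UK(I-P)$, and so $|\!|\!|K_P|\!|\!|\leq\sqrt{2\beta}$.

Split $K\in\mathcal K_\delta$ as $K^{\mathrm d}+K^{\mathrm o}$, where $K^{\mathrm d}$ consists of the $2\times2$ diagonal blocks. To bound $K^{\mathrm o}$, let $P$ project onto $d_r$ uniformly chosen modes of each shell $I_r$. Two distinct modes in $I_r$ and $I_{r'}$ are separated by $P$ with probability $\frac12+O(|I_r|^{-1}+|I_{r'}|^{-1})$. Hence $K^{\mathrm o}-2\,\E_PK_P$ has trace norm $O(1)$. Since $\|Q_K\|$ is at most $N^{-1}$ times the trace norm of $K$, we get $|\!|\!|K^{\mathrm o}|\!|\!|\leq2\sqrt{2\beta}+o(1)$.

For $K^{\mathrm d}$, convexity allows us to assume that $a_l=K_{2l-1,2l}$ is an extreme point of the set of vectors in $[-1,1]^n$ with zero sum on each shell. Then the shell $I_r$ has $d_r$ entries $1$, $d_r$ entries $-1$, and at most one entry $0$. Pair each mode $l$ having $a_l=1$ with a mode $l'$ of the same shell having $a_{l'}=-1$. Take the vectors $(e_l+e_{l'})/\sqrt2$ as the rows of $u_r$. Then $K^{\mathrm d}=(K^{\mathrm d})_P$, so $|\!|\!|K^{\mathrm d}|\!|\!|\leq\sqrt{2\beta}$.

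Altogether, for the original Hamiltonian, $|\!|\!|K|\!|\!|\leq(2+3\sqrt2)\sqrt\beta+o(1)$ uniformly in $K\in\mathcal K_\delta$. Since $\Lambda=C_q(1+\lambda)$, this is \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The matrices $\Gamma_u$ and $\Gamma_u^\delta$ have norm at most one, so $K=(\Gamma_u-\Gamma_u^\delta)/2$ belongs to $\mathcal K_\delta$. It is orthogonal to $\Gamma_u^\delta$. For an eigenvector $u$, the expectation of $Q_K(t)^2$ does not depend on $t$. Hence
\[
N^{-1}\|\Gamma_u-\Gamma_u^\delta\|_{\HS}^2=2\langle u,Q_Ku\rangle\leq2|\!|\!|K|\!|\!|\,.
\]
It suffices to apply Theorem \ref{main} with $T$ large enough in terms of $\lambda$ and $\eta$.
\end{proof}

\end{document}
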